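\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
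\def\O{\mathcal O}
\def\L{\mathcal L}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\U{\mathcal U}
\def\pf{P^{\psi}_f}
\def\pfb{\overline{P^{\psi}_f}}
\def\PXb{\overline{P^{\psi}_X}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Compactified Jacobians of N\'eron type for arbitrary smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the smooth locus of a relative compactified Jacobian is the N\'eron model, without assuming that the family of curves has regular total space. For any smoothing of a reduced curve with complete intersection singularities, and any polarization, we give a complete answer. The polarization must be weakly general, and each singular point of the total space must be an $E_8$ point or belong to an explicit list of six Du Val configurations, one of which imposes a further condition on the polarization. For arbitrary reduced curves we describe the smooth locus, and obtain a numerical criterion, whenever the total space has rational singularities.
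\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $f:\X\to B$ be a one-parameter smoothing of a connected reduced curve $X$, and let $\psi$ be a polarization on $X$. The moduli space $\pfb\to B$ of $\psi$-semistable sheaves is a proper model of a Picard variety of the generic fiber. Its smooth locus $\pf$ maps canonically to the N\'eron model, and $\pfb$ is said to be {\it of N\'eron type} when this map is an isomorphism.

If $X$ is stable, $\X$ is regular and $\psi$ is the canonical polarization of degree $d$, L.~Caporaso proved in \cite[Thm.~2.9]{cap} that this happens exactly when $X$ is weakly $d$-general. For nodal curves with any polarization, M.~Melo and F.~Viviani \cite{MV} showed that the fine compactified Jacobians of E.~Esteves \cite{est} are of N\'eron type, and determined when they agree with the coarse ones. See \cite{viv} for the classification of all fine compactified Jacobians of N\'eron type of a nodal curve. J.~Kass \cite{kass} extended the result on fine compactified Jacobians to reduced curves with any singularities; see also \cite{MRV}. In these comparisons with the N\'eron model $\X$ is regular or, in \cite{kass}, locally factorial. Many curves have no such smoothing.

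Our aim is to find necessary and sufficient conditions with no assumption on the smoothing. The nodal case suggests that $\X$ should be factorial away from the separating nodes of $X$. This turns out to be false, already for curves with planar singularities, but the exceptions can be listed.

The main result is Theorem~\ref{main}. For a curve $X$ with locally complete intersection singularities, and for every $f$ and $\psi$, it says that $\pfb$ is of N\'eron type if and only if three conditions hold. The first is that $\psi$ be {\it weakly general} (Definition~\ref{wdef}); this is the analogue of Caporaso's condition. The second is that every singular point of $\X$ be an $E_8$ point or one of the {\it exceptional points} of Definition~\ref{exc}. The third concerns one type of exceptional point, which cuts $X$ into four pieces: the fractional parts of $\psi$ on these pieces must not add up to $2$.

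The theorem rests on a description of $\pf$ valid for every reduced curve, provided $\X$ has rational singularities (Proposition~\ref{smooth}). In that case $\pf$ is always an open subscheme of the N\'eron model, and its special fiber does not depend on $f$. This gives a counting criterion, Theorem~\ref{count}. For Du Val singularities we turn the criterion into a covering problem for lattice polytopes attached to a root system, which is solved in Section~\ref{sec3}.

The hypothesis on the singularities of $X$ can be weakened considerably, but two points remain open. First, we prove that N\'eron type forces $\X$ to have rational singularities if each point of $X$ is a complete intersection or has embedding dimension at most $3$, and also, for any singularities, if some line bundle is stable. We do not know if this holds in general. Second, if $X$ is disconnected by a non-Gorenstein point we have the counting criterion but no explicit list.

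\begin{nota}{\it Notations and conventions.}
\begin{enumerate}
\item
$R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$, and $B=\Spec R$. There is no restriction on the characteristics.
\item
$X$ is a connected reduced projective curve over $k$, of arithmetic genus $g$, and $J(X)$ is its generalized Jacobian. A {\it smoothing} is a flat projective morphism $f:\X\to B$ with special fiber $X$ and smooth generic fiber. Then $\X$ is a normal surface.
\item
A subcurve $Y$ is a union of irreducible components, and $Y^c=\ov{X\smallsetminus Y}$. We call $Y$ {\it biconnected} if $Y$ and $Y^c$ are nonempty and connected.
\item
The {\it blocks} at a point $x\in X$ are the closures of the connected components of $X\smallsetminus\{x\}$. If there are at least two, $x$ is a {\it cut point}. A {\it separating node} is a node which is a cut point.
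\item
For $z\in\R^n$ and $S\subset[n]=\{1,\dots,n\}$ we set $z_S=\sum_{i\in S}z_i$; functions of $S$ of this form are called {\it additive}. The same notation is used for vectors indexed by the components of $X$, subsets being identified with subcurves. For $y\in \R$ we write $\{y\}$ for the fractional part, and $y_+=\max(y,0)$.
\end{enumerate}
\end{nota}

\begin{nota}{\it Compactified Jacobians and N\'eron models.}
A {\it polarization} $\psi$ assigns a real number to each component of $X$, with $\psi_X\in\Z$. Let $I$ be a torsion-free sheaf of rank one on $X$, and let $I_Y$ be its restriction to $Y$ modulo torsion. Then $I$ is {\it semistable} if $\chi(I)=\psi_X$ and $\chi(I_Y)\geq\psi_Y$ for every $Y$, and {\it stable} if moreover the inequality is strict for $Y\neq\emptyset,X$. A semistable $I$ has Jordan--H\"older filtrations, with graded sheaf
$$
\gr I=I_1\oplus\dots\oplus I_r .
$$
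Here $I_i$ is a stable sheaf on a connected subcurve $Y_i$, and each component of $X$ lies in exactly one $Y_i$. Sheaves of this form are called {\it polystable}.

\begin{fact}\label{gms}
For a family of connected reduced curves over a noetherian base, with polarizations on the fibers compatible with specialization, the stack of semistable sheaves has a proper good moduli space. Its formation commutes with base change, and its geometric points are the polystable sheaves. It is a scheme if every component of every fiber is met by a section through the smooth locus.
\end{fact}

In this generality this is \cite[Thms.~A and B]{FPV}; the constructions go back to \cite{OS}, \cite{simpson} and \cite{est}. We do not consider the more general stability conditions of \cite{FPV}. For a smoothing $f$ we denote the moduli space by $\pfb$, its special fiber by $\PXb$, and its $B$-smooth locus by $\pf$. The generic fiber is $\Pic^d\X_K$, with $d=\psi_X+g-1$. The spaces of \cite{cap} correspond to $X$ stable and $\psi_Y=(d-g+1)\deg_Y\omega_X/(2g-2)$.

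Let $N_f$ be the N\'eron model of $\Pic^d\X_K$, and $\Phi_f$ the set of components of its special fiber. The identity of the generic fiber extends to a morphism
$$
\rho_f:\pf\la N_f .
$$

\begin{defi}
$\pfb$ is {\it of N\'eron type} if $\rho_f$ is an isomorphism.
\end{defi}

\begin{defi}\label{wdef}
$\psi$ is {\it general} if $\psi_Y\notin\Z$ for every biconnected $Y$. It is {\it weakly general} if $\psi_Y\notin \Z$ for every biconnected $Y$ such that $Y\cap Y^c$ is not a separating node.
\end{defi}

Let $G_f\to B$ be the group scheme of line bundles of multidegree zero. It acts on $\pf$ and on $N_f$, and $\rho_f$ is equivariant. We shall use the following results of \cite{raynaud} and \cite[9.5, Thm.~4 and 9.7, Thm.~1]{BLR}.

\begin{fact}\label{ray}
The canonical map from $G_f$ to the N\'eron model of the Jacobian of $\X_K$ is an open immersion if and only if $\X$ has rational singularities. The analogous map is an open immersion, over any discrete valuation ring, for a generically smooth family of connected reduced curves having a section and regular total space.
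\end{fact}

By Zariski's Main Theorem, this map is an open immersion as soon as it is quasi-finite. The same is true of $\rho_f$.
\end{nota}

\begin{nota}{\it Rational singularities.}\label{rat}
Assume that $\X$ has rational singularities, and let $\pi:\wt\X\to\X$ be the minimal resolution. For a closed point $x$, let $Q_x$ be the lattice spanned by the exceptional curves over $x$, with the positive definite form $\pair{E}{E'}=-E\cdot E'$. We set $\Cl_x=Q_x^*/Q_x$; it is zero if $x$ is a regular point. An element of $Q_x^*$ is {\it dominant} if it is nonnegative on every exceptional curve. Two nonzero dominant elements have positive product.

A line bundle on $\wt\X$ defines an element of $Q^*_x$ by taking degrees. We write $\kappa_x$ for the one given by the canonical bundle. If $D$ is a divisor on $\X$, we write $\lambda_x(D)$ for the one given by the strict transform $\wt D$. Note that $\lambda_x(X)\in Q_x$. For $\nu\in Q_x^*$ and $c\in\Cl_x$ set
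$$
\theta_x(\nu)=\tfrac12\pair{\nu}{\nu-\kappa_x},\qquad q_x(c)=\min_{\nu\in c}\theta_x(\nu).
$$
By adjunction $\theta_x$ is integral on $Q_x$. For subcurves $Y,Z$ with no common component, Mumford's local intersection number is
$$
(Y\cdot Z)_x=\sum_{\pi(y)=x}(\wt Y\cdot\wt Z)_y+\pair{\lambda_x(Y)}{\lambda_x(Z)} .
$$
It is positive if $x\in Y\cap Z$ and zero otherwise.

A {\it divisorial sheaf} is a reflexive sheaf $M$ of rank one on $\X$. Its restriction to the regular locus extends to a line bundle on $\wt\X$, and so $M$ has a class $c_x(M)\in\Cl_x$. By \cite[Thm.~12.1]{lipman} this class determines the module $M_x$. Thus $M_x$ is free if and only if $c_x(M)=0$, and it is a canonical module if and only if $c_x(M)=[\kappa_x]$.

At a Du Val point $\kappa_x=0$, and $Q_x$ is a root lattice. We number its fundamental weights $\varpi_1,\varpi_2,\dots$ as in \cite{bou}. Thus $\lambda_x(Y)=\varpi_j$ means that $\wt Y$ meets the $j$-th exceptional curve once, transversally, and misses the others.

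\begin{defi}\label{exc}
Let $x$ be a Du Val point of $\X$, with blocks $X_1,\dots,X_n$. We call $x$ {\it exceptional} if the curves $\wt X_i$ are pairwise disjoint and the weights $\lambda_x(X_i)$ are, up to order, those in a row of the following table, where $m\geq 2$.
$$
\begin{array}{c|c|l|l}
 &\text{singularity}&\text{weights}&\text{example over }\mathbb C[[t]]\\ \hline
\mathrm{(a)}&A_{m-1}&\varpi_1,\ \varpi_{m-1}&uv=t^m\\
\mathrm{(b)}&A_{m-1}&\varpi_1,\ \varpi_1,\ \varpi_{m-1},\ \varpi_{m-1}&uv=y^m,\ \ u^2+v^2-y^2=t\\
\mathrm{(c)}&D_{2m}&\varpi_1,\ \varpi_{2m-1},\ \varpi_{2m}&uv(v+u^{m-1})=t^2\\
\mathrm{(d)}&E_6&\varpi_1,\ \varpi_6&v(v+u^2)=t^3\\
\mathrm{(e)}&E_7&\varpi_7,\ \varpi_7&v(v+u^3)=t(t^2+u^3)\\
\mathrm{(f)}&E_7&\varpi_2,\ \varpi_7&u(u^2+v^3)=t^2
\end{array}
$$
\end{defi}

Each block has exactly one branch at an exceptional point. A separating node at which $\X$ is singular is exceptional of type (a). The equations are illustrations and play no role in the proofs.
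\end{nota}

\begin{nota}{\it Base polytopes.}
A real function $h$ on the subsets of $[n]$, with $h(\emptyset)=0$, is {\it submodular} if $h(S\cup T)+h(S\cap T)\leq h(S)+h(T)$. Its {\it base polytope} is
$$
\Pi(h)=\{z\in\R^n:\ z_{[n]}=h([n]),\ \ z_S\leq h(S)\text{ for all }S\},
$$
and the {\it width} of $S$ is $h(S)+h(S^c)-h([n])$. For the following see \cite[Ch.~II]{fuj}.

\begin{fact}\label{base}
\begin{enumerate}
\item The maximum of $z_S$ on $\Pi(h)$ is $h(S)$. The polytope has dimension $n-1$ if and only if all nonempty proper subsets have positive width.
\item $\Pi(h+h')=\Pi(h)+\Pi(h')$.
\item Given a partition of $[n]$, the map summing the coordinates in each part sends $\Pi(h)$ onto the base polytope of the restriction of $h$ to unions of parts.
\item If $h$ is integer valued, a nonempty intersection of $\Pi(h)$ with a lattice cube is the base polytope of an integer valued submodular function.
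\end{enumerate}
\end{fact}

Our submodular functions arise as follows. We omit the index $x$.

\begin{lemma}\label{sub}
Let $\lambda_1,\dots,\lambda_n\in Q^*$ be dominant, with sum in $Q$, and let $w_{ij}=w_{ji}\geq\pair{\lambda_i}{\lambda_j}$ for $i\neq j$. Set $w(S)=\sum_{i\in S,\,j\notin S}w_{ij}$. Then, for every $c\in\Cl$, the function
\begin{equation}\label{hc}
h_c(S)=\tfrac12w(S)+q(c-\lambda_S)-q(c)
\end{equation}
is submodular.
\end{lemma}

\begin{proof}
Fix $\nu\in c$. Up to a constant and an additive function, $h_c(S)$ equals
$$
\tfrac12\sum_{i\in S,\,j\notin S}\bigl(w_{ij}-\pair{\lambda_i}{\lambda_j}\bigr)+\min_{\alpha\in Q}\bigl(\theta(\nu+\alpha)-\pair{\alpha}{\lambda_S}\bigr).
$$
The first term is a cut function, hence submodular. The expression being minimized is a quadratic polynomial in the coordinates of $\alpha$ and the indicator vector of $S$, and its mixed coefficients are $\leq0$. So it is submodular for the coordinatewise maximum and minimum of pairs $(\alpha,S)$. Applying this to minimizers for $S$ and for $T$ gives the required inequality.
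\end{proof}
\end{nota}

\section{Smooth points of compactified Jacobians}

\begin{nota}{\it Divisorial sheaves.}
In this subsection $\X$ has rational singularities. A divisorial sheaf $M$ is flat over $B$, and $M|_X$ is torsion-free of rank one, with $(M|_X)_Y=M/M(-Y)$. We set $\chi_M(Y)=\chi(M/M(-Y))$, and call $M$ semistable if $M|_X$ is. For $c\in\Cl_x$ let
$$
h_{x,c}(Y)=\tfrac12(Y\cdot Y^c)_x+q_x(c-\lambda_x(Y))-q_x(c).
$$
This is submodular by Lemma~\ref{sub}. We need the following form of the Riemann--Roch theorem for normal surfaces (compare \cite{blache}).

\begin{lemma}\label{RR}
For a divisorial sheaf $M$ with classes $c_x$, there is an additive function $e=e(M)$ such that
$$
\chi_M(Y)=e_Y+\sum_xh_{x,c_x}(Y).
$$
There are constants $\gamma_C$ such that a pair $(e,(c_x))$ comes from a divisorial sheaf if and only if, for every component $C$ of $X$,
\begin{equation}\label{cong}
e_C\equiv\gamma_C+\sum_x\pair{c_x}{\lambda_x(C)}\pmod \Z .
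\end{equation}
\end{lemma}

\begin{proof}
Let $\L$ be a line bundle on $\wt\X$ agreeing with $M$ off the exceptional curves, with degrees $\nu_x\in Q_x^*$. Set $\epsilon(\L)=\len(M/\pi_*\L)+\len R^1\pi_*\L$. If $E$ is an exceptional curve over $x$, replacing $\L$ by $\L(-E)$ adds $\deg_E\L+1$ both to $\epsilon(\L)$ and to $\theta_x(\nu_x)$. So $\epsilon(\L)-\sum\theta_x(\nu_x)$ depends only on $M$. The minimum of $\epsilon$ is $0$. Indeed, $\L=(\pi^*M)^{\vee\vee}$ has $\pi_*\L=M$, and it is $\pi$-generated away from finitely many points, so $R^1\pi_*\L=0$. Hence $\epsilon(\L)=\sum_x(\theta_x(\nu_x)-q_x(c_x))$ for every $\L$.

Pushing forward $0\to\L(-\wt Y)\to\L\to\L|_{\wt Y}\to0$ gives
$$
\chi_M(Y)=\chi(\L|_{\wt Y})+\epsilon(\L)-\epsilon(\L(-\wt Y)).
$$
Expanding the right side by adjunction we get the stated formula, with
\begin{equation}\label{eC}
e_C=\gamma_C+\deg_{\wt C}\L+\sum_x\pair{\nu_x}{\lambda_x(C)}
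\end{equation}
and $\gamma_C$ independent of $\L$. Finally, as $R$ is complete and $k$ is algebraically closed, the degrees of $\L$ on the components of the special fiber of $\wt\X$ can be prescribed arbitrarily.
\end{proof}

The next lemma refines the usual semistable reduction by twisting (see \cite{est}): it keeps the classes at chosen points fixed. If $X_1,\dots,X_n$ are subcurves and $S\subset[n]$, we write $X_S=\bigcup_{i\in S}X_i$.

\begin{lemma}\label{twist}
Let $X_1,\dots,X_n$ be subcurves partitioning the components of $X$, and let $\Sigma$ be a set of singular points of $\X$. Assume that each $X_i\smallsetminus\Sigma$ is connected, and that $\Cl_x=0$ for every $x\notin\Sigma$ lying on two of the $X_i$. Let $M$ be a divisorial sheaf with
$$
\chi_M(X)=\psi_X,\qquad \chi_M(X_S)\geq\psi_{X_S}\ \text{ for all }S .
$$
Then there is a semistable divisorial sheaf $M'$ with the same classes as $M$ on $\Sigma$, and with $\chi_{M'}(X_S)=\chi_M(X_S)$ for all $S$.

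If $n=1$ and $\Sigma=\emptyset$ one can take $M'=M(-D)$, with $D$ supported on $X$. In particular, every line bundle of degree $d$ on $\X_K$ extends to a semistable divisorial sheaf.
\end{lemma}

\begin{proof}
For components $C\neq C'$ set $w_{CC'}=\sum_{x\notin\Sigma}(C\cdot C')_x$ if they lie in the same $X_i$, and $w_{CC'}=0$ otherwise. Write $\chi_M=e+h'+h''$, where
$$
h'(Y)=\tfrac12w(Y)+\sum_{x\notin\Sigma}\bigl(q_x(c_x-\lambda_x(Y))-q_x(c_x)\bigr).
$$
The remainder $h''$ is $\sum_{x\in\Sigma}h_{x,c_x}$ plus a cut function, so it is submodular. For $x\notin\Sigma$ we have $\lambda_x(X_i)\in Q_x$. Hence $h'$ vanishes on every $X_S$, whatever the classes are. By Fact~\ref{base}(3) there is $y\in\Pi(h'')$ such that $u=e+y-\psi$ has sum zero on each $X_i$.

For a divisor $D=\sum d_CC$ put
$$
F(D)=\sum_C u_Cd_C+\tfrac12\sum_{\{C,C'\}}w_{CC'}(d_C-d_{C'})^2+\sum_{x\notin\Sigma}q_x(c_x-\lambda_x(D)).
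$$
This is unchanged by adding any $X_i$ to $D$. Its quadratic part is positive definite modulo the $X_i$, by the connectedness assumption. So we can choose $D$ minimizing $F$. Set
$$
e'_C=e_C+\sum_{C'\neq C}w_{CC'}(d_C-d_{C'}),
$$
and let $c'_x=c_x-\lambda_x(D)$ for $x\notin\Sigma$, and $c'_x=c_x$ for $x\in\Sigma$. A point $x\notin\Sigma$ contributes $-\pair{\lambda_x(D)}{\lambda_x(C)}$ to $e'_C-e_C$ modulo $\Z$. Indeed, if $\Cl_x=0$ all the numbers involved are integers; otherwise $x$ lies on only one $X_i$, and we use $\lambda_x(X)\in Q_x$. So (\ref{cong}) holds, and $(e',(c'_x))$ comes from a divisorial sheaf $M'$. For every $Y$,
$$
\chi_{M'}(Y)-\psi_Y=\bigl(F(D+Y)-F(D)\bigr)+\bigl(h''(Y)-y_Y\bigr)\geq0 .
$$
As $e'_{X_i}=e_{X_i}$, the values on the $X_S$ are unchanged. If $n=1$ and $\Sigma=\emptyset$, formula (\ref{eC}) shows that $(e',(c'_x))$ is the pair of $M(-D)$.
\end{proof}

The proof of the following lemma uses the joint reduction formula familiar from the theory of complete ideals; see \cite{verma} for regular rings.

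\begin{lemma}\label{rigid}
Let $M$ be a divisorial sheaf, $Y$ a subcurve and $I=M/M(-Y)$. If $\mathcal Ext^1_Y(I,I)$ vanishes at $x\in Y$, then $I_x$ is isomorphic to $\O_{Y,x}$ or to $\omega_{Y,x}$.
\end{lemma}

\begin{proof}
We work over $\O_{\X,x}$. Let $I'=\Hom(I,\omega_Y)=\Ext^1(I,\omega_\X)$. It is a quotient of the divisorial module $M'=\Hom(M(-Y),\omega_\X)$. Since $R\Hom_Y(I,I)=R\Hom_Y(I\otimes^L_YI',\omega_Y)$, the module $\Ext^1_Y(I\otimes I',\omega_Y)$ embeds in $\Ext^1_Y(I,I)=0$. By local duality $I\otimes I'$ is torsion-free on $Y$.

View $M$ and $M'$ as fractional ideals. The kernel of $M\otimes M'\to MM'$ has finite length, so the surjection $M\otimes M'\to I\otimes I'$ factors through $MM'$. Take a resolution on which $M$ and $M'$ generate line bundles $\L$ and $\L'$. By reflexivity $H^0(\L)=M$ and $H^0(\L')=M'$. As $k$ is infinite, there are sections $a\in M$ and $b\in M'$ with no common zero. The Koszul sequence
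$$
0\la\O\la\L\oplus\L'\la\L\otimes\L'\la0
$$
and the vanishing of $H^1(\O)$ give $MM'=aM'+bM$. Therefore $(I/\O_Y a)\otimes(I'/\O_Y b)=0$, and one of $I$, $I'$ is cyclic. So $I\cong\O_Y$ or $I'\cong\O_Y$, and in the second case $I\cong\omega_Y$.
\end{proof}
\end{nota}

\begin{nota}{\it Admissible sheaves.}
We now single out the sheaves that will form the smooth locus. The definition does not involve $f$.

\begin{defi}
A polystable sheaf $I=I_1\oplus\dots\oplus I_r$, with supports $Y_1,\dots,Y_r$, is {\it admissible} if:
\begin{enumerate}[(i)]
\item $\sum g(Y_i)=g$;
\item at each point of $Y_i$, the sheaf $I_i$ is isomorphic to $\O_{Y_i}$ or to $\omega_{Y_i}$;
\item no point is a singular point of two of the $Y_i$.
\end{enumerate}
We denote by $a(X,\psi)$ the number of $J(X)$-orbits of admissible sheaves.
\end{defi}

For example, stable line bundles are admissible. The inclusion $\O_X\subset\bigoplus\O_{Y_i}$ shows that $\sum g(Y_i)\leq g$ always holds, and that (i) amounts to the following two conditions. The incidence graph of the $Y_i$ and their intersection points is a tree; and at each such point $\O_{X,x}$ is the fiber product over $k$ of the rings $\O_{Y_i,x}$, that is, its maximal ideal is the direct sum of theirs.

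\begin{lemma}\label{tangent}
Let $I$ be polystable, and let $T_I$ be the tangent space to $\PXb$ at $I$. Then $\dim T_I\geq\sum_i\dim\Ext^1_{Y_i}(I_i,I_i)$. If {\rm(i)} and {\rm(ii)} hold, then $\dim T_I=g$ if and only if {\rm(iii)} holds.
\end{lemma}

\begin{proof}
We use the standard local description (see \cite[Thm.~1.1 and Sec.~4]{AHR}, and \cite{CMKV} for nodal curves). The completed local ring of $\PXb$ at $I$ is the ring of invariants of the torus $\operatorname{Aut}I=\mathbb G_m^r$ in the miniversal deformation ring $k[[\Ext^1_X(I,I)^*]]/\mathfrak a$. The elements of $\mathfrak a$ have order at least $2$, and their quadratic parts are spanned by the coordinates of the Yoneda square $\xi\mapsto\xi\circ\xi\in\Ext^2_X(I,I)$.

The coordinates on the spaces $\Ext^1_X(I_i,I_i)$ are invariant, and independent in $T_I^*$. This gives the inequality. We call the coordinates on $\Ext^1_X(I_i,I_j)$, for $i\neq j$, {\it arrows} from $i$ to $j$. Every invariant monomial is a product of invariant coordinates and simple oriented cycles of arrows.

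Assume (i) and (ii). Let $O=\O_{X,x}$, and let $(O_j,\m_j)$ be the local rings of the $Y_j$ through $x$. If $F$ is an $O_i$-module minimally generated by $\mu$ elements, its first syzygy over $O$ is
$$
\Omega_OF=\Omega_{O_i}F\oplus\bigoplus_{j\neq i}\m_j^{\oplus\mu}.
$$
There are no nonzero maps from an $O_i$-module to $I_j$ for $j\ne i$. Hence $\Ext^1_O(I_i,I_i)=\Ext^1_{O_i}(I_i,I_i)=0$ and, functorially in $F$,
\begin{equation}\label{ext}
\Ext^1_O(F,I_j)=\Hom_k(F/\m_iF,W_j),\qquad W_j:=\Hom(\m_j,I_j)/I_j\neq0 .
\end{equation}
So $\Ext^1_X(I_i,I_i)=H^1(\O_{Y_i})$, and there are exactly $g$ invariant coordinates. These classes are locally trivial and $\Ext^2_X(I,I)=H^0(\mathcal Ext^2_X(I,I))$, so they do not contribute to the Yoneda square.

Consider $\xi\in\Ext^1_O(I_i,I_j)$ and $\eta\in\Ext^1_O(I_j,I_l)$, with $i\neq j\neq l$. Represent $\xi$ by a map $\wt\xi:\m_j^{\oplus\mu}\to I_j$. Up to sign, $\eta\circ\xi$ is the element $\wt\xi^*\eta$ of the summand $\Ext^1_O(\m_j^{\oplus\mu},I_l)$ of $\Ext^2_O(I_i,I_l)=\Ext^1_O(\Omega_OI_i,I_l)$. Different $j$ give different summands. By (\ref{ext}) the product depends only on $\wt\xi$ modulo $\m_jI_j$.

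If $O_j$ is regular, then $\m_j\cong I_j\cong O_j$, and the product is an isomorphism from $\Ext^1_O(I_i,I_j)\otimes\Ext^1_O(I_j,I_l)$ to that summand. If $O_j$ is singular the product is zero, because every map $\m_j\to I_j$ lands in $\m_jI_j$. For $I_j=O_j$ this says $O_j:\m_j=\m_j:\m_j$, which holds as $\m_j$ is not principal. For $I_j=\omega$ it follows by duality from
$$
\omega:\m_j(\omega:\m_j)=\m_j:\m_j=O_j:\m_j=\omega:\m_j\omega .
$$
Thus the quadratic parts of $\mathfrak a$ are spanned by the paths $i\to j\to l$ whose two arrows come from the same point $x$, with $Y_j$ smooth at $x$.

Since the incidence graph is a tree, all arrows in a simple cycle come from one point. If (iii) holds, each simple cycle contains one of the above paths. Modulo $\mathfrak a$ it is then a series of invariant monomials of higher degree. By descending induction on the length, all simple cycles vanish in $T_I^*$, and $\dim T_I=g$. If instead $Y_i$ and $Y_j$ are both singular at $x$, a monomial $i\to j\to i$ occurs in no element of $\mathfrak a$, and in no product of two invariants without constant term. So $\dim T_I>g$.
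\end{proof}

\begin{prop}\label{smooth}
Let $f$ be any smoothing.
\begin{enumerate}
\item Every admissible sheaf is a point of $\pf$, with trivial stabilizer in $J(X)$.
\item If $\X$ has rational singularities, the $k$-points of $\pf$ are exactly the admissible sheaves, and $\rho_f$ is an open immersion.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $I$ be admissible. Let $x$ lie on $Y_1,\dots,Y_n$, with $n\geq2$, numbered so that $Y_2,\dots,Y_n$ are smooth at $x$. In the notation above, consider the sequence
$$
0\la\m_2\oplus\dots\oplus\m_n\la O\la O_1\la0
$$
if $I_1$ is free at $x$, and its dual with respect to $\omega_X$ otherwise. Its outer terms are isomorphic to the stalks of $I_1$ and of $I_2\oplus\dots\oplus I_n$. We replace $I_x$ by the middle term, for every such $x$, and get a sheaf $I'$ which is everywhere locally isomorphic to $\O_X$ or to $\omega_X$. As the incidence graph is a tree, the $Y_i$ can be ordered so that at each point the subsheaves precede the quotients. So $I'$ is an iterated extension of the $I_i$. Hence it is semistable and $\gr I'=I$.

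The sheaf $I'$ lifts locally to $\O_\X$ or to $\omega_\X$, and the obstructions to gluing lie in $H^2(X,\O_X)=0$. By the existence theorem $I'$ lifts to $\X$. Thus $I$ lies on a section of $\pfb$, and the local ring at $I$ has dimension at least $g+1$. By Lemma~\ref{tangent} its completion is a quotient of $R[[y_1,\dots,y_g]]$, hence equal to it. So $I\in\pf$. The stabilizer is trivial because $J(X)=\prod J(Y_i)$ and $\mathcal End\,I_i=\O_{Y_i}$.

(2) By Fact~\ref{ray}, $J(X)$ acts freely on the special fiber of $N_f$, hence also on that of $\pf$. The latter has dimension $g$, so it is a finite union of orbits, and $\rho_f$ is injective on each. So $\rho_f$ is quasi-finite, hence an open immersion.

Let $I=\bigoplus I_i$ be a point of $\pf$. A line bundle which becomes trivial on each of the curves $\Spec\mathcal End\,I_i$ fixes $I$. Freeness therefore gives
$$
g\leq\sum h^1(\mathcal End\,I_i)\leq\sum g(Y_i)\leq g .
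$$
So (i) holds. As $\dim T_I=g$, the inequality in Lemma~\ref{tangent} forces $\mathcal Ext^1_{Y_i}(I_i,I_i)=0$.

Choose a section of $\pf$ through $I$. By Lemma~\ref{twist} its generic point extends to a semistable divisorial sheaf $M$, and $\gr(M|_X)=I$ because $\pfb$ is separated. For a suitable order, $I_i=M_i/M_i(-Y_i)$ with $M_i=M(-Y_1-\dots-Y_{i-1})$. Lemma~\ref{rigid} gives (ii), and then Lemma~\ref{tangent} gives (iii).
\end{proof}
\end{nota}

\begin{nota}{\it A numerical criterion.}
We shall say that {\it hypothesis} (H) holds if at least one of the following does:
\begin{enumerate}
\item[(H1)] each point of $X$ is a complete intersection or has embedding dimension at most $3$;
\item[(H2)] there is an admissible sheaf, for instance a stable line bundle;
\item[(H3)] $\X$ has rational singularities.
\end{enumerate}

\begin{prop}\label{necessary}
Assume {\rm(H)}. If $\pfb$ is of N\'eron type, then $\X$ has rational singularities.
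\end{prop}

\begin{proof}
By Fact~\ref{ray} it suffices to find a section of $\pf=N_f$ whose orbit map $G_f\to\pf$ is quasi-finite. Under (H2) this follows from Proposition~\ref{smooth}(1).

Assume (H1). At a singular point of $X$, the completed local ring of $\X$ is the quotient of a power series ring over $R$ by a regular sequence or, by the Hilbert--Burch theorem, by the maximal minors of an $n\times(n+1)$ matrix. Add a new independent variable to each equation, or to each matrix entry. We get flat deformations of these rings over $T=\Spec R[[s_1,\dots,s_p]]$. Their total spaces are regular or generic determinantal, hence regular in codimension $\leq 3$. Deformations of reduced curves have no local-to-global obstructions. So these local deformations come from a projective family $\Y\to T$ which restricts to $f$ on $B=\{s=0\}$. The scheme $\Y$ is regular over every point of $T$ of codimension one.

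Choose a section of $\Y\to T$ through a smooth point of each component $C$ of $X$, and give it weight $\psi_C$. This polarizes all the fibers. Let $\ov P\to T$ be the space given by Fact~\ref{gms}, and $P$ its smooth locus. Let $I$ be a $k$-point of $\pf$. It is a specialization of the generic point of $\Pic^d\X_K$, at which $\ov P\to T$ is smooth. So $\ov P$ has dimension at least $\dim T+g$ at $I$. Since $\dim T_I=g$, it follows as in Proposition~\ref{smooth} that $I\in P$.

Let $\sigma:T\to P$ be a section through $I$, and let $G\to T$ be the group of line bundles of multidegree zero. The orbit map $G\to P$ has differential
$$
\operatorname{Lie}G\la\sigma^*T_{P/T},
$$
a map of vector bundles of rank $g$ on $T$. Over the local ring at a point of codimension one, $P$ maps to the N\'eron model, and the composite from $G$ is an open immersion by Fact~\ref{ray}. So the differential is an isomorphism there. Its determinant is thus invertible in codimension one, and hence everywhere. Restricting to $B$, the orbit map $G_f\to\pf$ is \'etale.
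\end{proof}

\begin{thm}\label{count}
Let $X$ be a connected reduced curve, $\psi$ a polarization and $f$ a smoothing. Assume {\rm(H)}. The following are equivalent.
\begin{enumerate}
\item $\pfb$ is of N\'eron type.
\item $\X$ has rational singularities and $a(X,\psi)=\#\Phi_f$.
\item $\X$ has rational singularities and $\gr(M|_X)$ is admissible for every semistable divisorial sheaf $M$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{necessary} we may assume that the singularities are rational. By Proposition~\ref{smooth}, $\rho_f$ is an open immersion, and its image meets the special fiber in the union of $a(X,\psi)$ components. So (1) and (2) are equivalent. As in \cite{kass}, surjectivity can be tested on sections, since every $k$-point of $N_f$ lies on one. Thus (1) holds if and only if every section of $\pfb$ lies in $\pf$. These sections are given by the semistable divisorial sheaves, by Lemma~\ref{twist}.
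\end{proof}
\end{nota}

\section{Singular points of the total space}\label{sec3}

\begin{nota}{\it A covering problem.}
Let $Q$ be a root lattice of type $A$, $D$, $E_6$ or $E_7$, so that $\Cl=Q^*/Q\neq0$. A {\it configuration} consists of nonzero dominant weights $\lambda_1,\dots,\lambda_n$ with sum in $Q$, and numbers $w_{ij}=w_{ji}\in\pair{\lambda_i}{\lambda_j}+\Z_{\geq0}$ for $i\neq j$. It is {\it exceptional} if the weights are as in Definition~\ref{exc} and all $w_{ij}=\pair{\lambda_i}{\lambda_j}$.

Let $a_i\in\Cl$ be the class of $\lambda_i$, and define $h_c$ by (\ref{hc}). Since $q([\nu])\equiv\frac12\pair\nu\nu$ modulo $\Z$, there is $e\in\R^n$, unique modulo $\Z^n$, such that $e+h_c$ is integer valued. Set
$$
\U_c=\Pi(e+h_c)+\Z^n,\qquad \U=\bigcup_{c\neq0}\U_c,\qquad \HH=\{z\in\R^n:z_{[n]}\in\Z\}.
$$
Then $\U\subset\HH$. As $q$ is even we have $h_{-c}(S)=h_c(S^c)$, so $\U_{-c}=-\U_c$. The widths of $h_c$ are the integers
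$$
\delta_c(S)=w(S)+q(c-a_S)+q(c+a_S)-2q(c).
$$

\begin{prop}\label{cover}
If the configuration is not exceptional, then $\U=\HH$. If it is exceptional, then $z\in\HH$ lies outside $\U$ if and only if no $z_i$ is an integer and, in type {\rm(b)}, $\sum\{z_i\}\neq2$.
\end{prop}

We prepare two ways of proving that $\U=\HH$.

\begin{lemma}\label{small}
Let $n\leq4$ and $c\neq0$. Assume that $\delta_c(S)>0$ for every nonempty proper $S$ and, if $n=4$, that $\delta_c(\{i\})\geq2$ for some $i$. Then $\U=\HH$.
\end{lemma}

\begin{proof}
The polytope $\Pi=\Pi(e+h_c)$ has dimension $n-1$. The walls $z_i\in\Z$ cut $\HH$ into cells, and we apply Fact~\ref{base}(4) to the intersection of $\Pi$ with each. If $n\leq3$ the cells are unimodular simplices, all equal up to sign and translation, and $\Pi$ contains one of them.

If $n=4$, the cells with $\sum\{z_i\}=1$ or $3$ are unimodular tetrahedra, all equal up to sign and translation. The others are translates of the octahedron
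$$
\Delta=\{z\in[0,1]^4:z_{[4]}=2\}.
$$
By hypothesis the interior of $\Pi$ crosses a wall. So $\Pi$ contains a tetrahedron and, after translation, meets $\Delta$ in a three-dimensional base polytope. The function of the latter is $1$ on singletons, $2$ on triples, and $1$ or $2$ on pairs. At most one pair has value $1$: two overlapping pairs would violate submodularity, and two disjoint ones would give width zero. So $\Pi$ contains a half $\Delta\cap\{z_i+z_j\leq1\}$. The map $z\mapsto(1,1,1,1)-z$ carries it to the other half.
\end{proof}

Among the vectors with a given sum $\tau$ in a coset of $\Z^l$ in $\R^l$, one of minimal norm has entries differing by at most $1$. We call such a vector {\it level}. If $z$ is level and $\#S=s$, then
\begin{equation}\label{level}
z_S=\frac{s\tau}{l}+\frac1l\sum_{i\in S,\,j\notin S}(z_i-z_j)\leq\frac{s\tau+s(l-s)}{l}.
\end{equation}
In particular,
\begin{equation}\label{vor}
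\U_c=\HH\quad\text{if}\quad h_c(S)\geq s(n-s)/n\ \text{ for all }S .
\end{equation}
\end{nota}

\begin{nota}{\it Proof of Proposition~\ref{cover}.}
Throughout, $S$ is a nonempty proper subset of cardinality $s$. The products of weights are taken from the tables in \cite{bou}. We use induction on $n$, the case $n=1$ being trivial.

\smallskip
{\it Reduction to minuscule weights.}
Let $\mu_i$ be the minuscule weight of class $a_i$, with $\mu_i=0$ if $a_i=0$. As $\lambda_i-\mu_i$ is a sum of positive roots, $w_{ij}-\pair{\mu_i}{\mu_j}$ is a nonnegative integer. It is zero for exceptional configurations. Suppose it is positive for some $i,j$. By Lemma~\ref{sub} applied to the weights $\mu_1,\dots,\mu_n$, the function $h_c$ stays submodular when $w_{ij}$ is lowered by $1$. So $\Pi(h_c)$ has as a Minkowski summand a translate of the segment joining the $i$-th and $j$-th basis vectors. Hence $\U_c$ is a union of fibers of the map $\R^n\to\R^{n-1}$ adding these two coordinates. By Fact~\ref{base}(3), its image is the set $\U_c$ of the configuration obtained by merging $i$ and $j$. That configuration is not exceptional, since $\lambda_i+\lambda_j$ is not fundamental. By induction $\U=\HH$.

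So we assume $w_{ij}=\pair{\lambda_i}{\lambda_j}=\pair{\mu_i}{\mu_j}$ for all $i\neq j$. Then no $a_i$ is zero.

\smallskip
{\it Type $A_{m-1}$.}
Here $\Cl=\Z/m$. Choose representatives $1\leq a_1\leq\dots\leq a_n\leq m-1$, with sum $pm$. Then $w_{ij}=a_i(m-a_j)/m$ for $i<j$, and $q(y)=y(m-y)/2m$ for $0\leq y\leq m$. Divide $[n]$ into two nonempty {\it sides}: $L'$ consists of the last $p$ indices and $L$ of the others. Set $\ell_i=a_i$ on $L$ and $\ell_i=a_i-m$ on $L'$. Let $b_i=|\ell_i|$, and $b=b_L=b_{L'}$. Then
$$
w_{ij}=w^0_{ij}-\ell_i\ell_j/m,
$$
where $w^0_{ij}=\min(b_i,b_j)$ if $i,j$ are on the same side, and $w^0_{ij}=0$ otherwise.

For $y\in\Z$ let $\eta(y)=q(y)-y(m-y)/2m$. This integer vanishes for $0\leq y\leq m$, and satisfies $\eta(y)\geq(-y)_+$ and $\eta(-1)=\eta(m+1)=1$. For $1\leq c\leq m-1$, substitution in (\ref{hc}) shows that $h_c$ differs by an additive function from
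$$
h'_c(S)=\tfrac12w^0(S)+\eta(c-\ell_S).
$$
In particular
\begin{equation}\label{A}
h'_1(S)\geq\tfrac12w^0(S)+(\ell_S-1)_+,\qquad\delta_1(S)\geq w^0(S)+(|\ell_S|-1)_+ .
\end{equation}

Let $n\leq4$. By (\ref{A}), Lemma~\ref{small} applies with $c=1$ unless $\ell=(1,-1)$ or $\ell=(1,1,-1,-1)$. In these two cases weights on opposite sides have product $1/m$. Among nonzero dominant weights this value is attained only by the pair $\varpi_1,\varpi_{m-1}$, so we are in type (a) or (b). In type (a) all widths vanish for $c\neq 0$, and $\U=\Z^2$. In type (b), $h'_c(S)+s/2$ is the number of sides met by $S$, increased by $1$ when $(c,S)$ is $(1,L)$ or $(m-1,L')$. So the corresponding polytopes lie in $\Delta$, and those for $c=1$ and $c=m-1$ cover it. Thus $\U=\Delta+\Z^4$, whose complement is as claimed.

Let $n\geq5$ and $y\in\HH$. Since $\U=-\U$ we may assume $\tau:=\{y_L\}\leq1/2$. Choose $e$ with $e+h'_1$ integer valued; then $e_L,e_{L'}\in\Z$. We look for $z\in y-e+\Z^n$ lying in $\Pi(h'_1)$, with $z_L=\tau$. Put $z'=z$ on $L$ and $z'=-z$ on $L'$. On each side $z'$ can be any vector of sum $\tau$ in a prescribed coset. For a subset $U$ of a side let $\epsilon(U)=z'_U-\frac12w^0(U)$. Applying (\ref{A}) to $U\cup(L'\smallsetminus U')$, we see that it suffices to have
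\begin{equation}\label{eps}
\epsilon(U)+\epsilon(U')\leq\tau+(b_U+b_{U'}-b-1)_+\qquad\text{for all }U\subset L,\ U'\subset L'.
\end{equation}
This is symmetric in the two sides, so let $\#L\geq3$. Then $b\geq3$.

On a side with $l\geq3$ elements take $z'$ level. By (\ref{level}), a proper subset $U$ of cardinality $u$ has
$$
\epsilon(U)\leq\frac ul\Bigl(\tau-\frac{(l-u)(l-2)}2\Bigr)\leq0 .
$$
If $L'=\{i,j\}$, with $b_j\geq2$, take $|z'_i|\leq1/2$. Then $\epsilon(\{i\})\leq0$ and $\epsilon(\{j\})\leq\tau$. On a whole side $\epsilon=\tau$. So in every case $\epsilon(U')\leq\min(\tau,(b_{U'}-1)_+)$. The first bound gives (\ref{eps}) for $U\neq L$, and the second gives it for $U=L$.

\smallskip
{\it Type $E_7$.}
There is one nonzero class $c$, with $q(c)=3/4$. All $w_{ij}$ equal $3/2$, and $n$ is even. If $n\geq4$, then $h_c(S)\geq\frac34(s(n-s)-1)$, and (\ref{vor}) applies. If $n=2$ the width is zero, so $\U=\Z^2$. The equation $\pair{\lambda_1}{\lambda_2}=3/2$ gives types (e) and (f).

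\smallskip
For the last two types we need a variant of (\ref{vor}) when $n=5$. Split $[5]$ into $L$ and $L'$, of sizes $(l,l')=(1,4)$ or $(3,2)$. Every coset of $\Z^5$ in $\HH$ contains a vector $z$ of sum zero, with $|z_L|\leq1/2$, which is level on $L$ and on $L'$. If $S$ has $u$ elements in $L$ and $u'$ in $L'$, then (\ref{level}) gives
$$
z_S\leq\frac{u(l-u)}l+\frac{u'(l'-u')}{l'}+\frac12\Bigl|\frac ul-\frac{u'}{l'}\Bigr| .
$$
Evaluating this, we find that $\U_c=\HH$ provided
\begin{equation}\label{five}
h_c(S)\geq
\begin{cases}
1/2&\text{for }S=L,L',\\
1&\text{for the other }S\text{ with }s=1,4,\\
5/4&\text{for the other }S\text{ with }s=2,3.
\end{cases}
\end{equation}

\smallskip
{\it Type $E_6$.}
Here $\Cl=\Z/3$, and $q=2/3$ on the nonzero classes. We have $w_{ij}=4/3$ if $a_i=a_j$, and $w_{ij}=2/3$ otherwise. For $c\neq0$,
$$
h_c(S)\geq\tfrac12w(S)-\tfrac23,\qquad\delta_c(S)\geq w(S)-\tfrac23,\qquad w(S)\geq\tfrac23s(n-s).
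$$
If $n=2$ the widths are zero, so $\U=\Z^2$, and $\pair{\lambda_1}{\lambda_2}=2/3$ gives type (d). If $n=3,4$ Lemma~\ref{small} applies, because widths are integers. If $n\geq6$, (\ref{vor}) applies. If $n=5$, four of the classes are equal; let $L'$ be their set of indices. Any $S\neq L,L'$ separates at least three pairs in $L'$, so $h_c(S)\geq4/3$. Since $h_c(S)\geq 2/3$ for all $S$, (\ref{five}) holds.

\smallskip
{\it Type $D_m$, $m\geq 4$.}
The nonzero classes are the vector class $v$ and the spin classes $\sigma$ and $\sigma'=\sigma+v$. We have $2v=0$, while $2\sigma=2\sigma'$ is $0$ for $m$ even and $v$ for $m$ odd. The products of the minuscule weights are
$$
\pair vv=1,\quad\pair v\sigma=\pair v{\sigma'}=\tfrac12,\quad\pair\sigma\sigma=\pair{\sigma'}{\sigma'}=\tfrac m4,\quad\pair\sigma{\sigma'}=\tfrac{m-2}4 ,
$$
and $q(v)=1/2$, $q(\sigma)=q(\sigma')=m/8$. An even number of the $a_i$ are spin classes. We have $w(S)\geq s(n-s)/2$. If $a_S\neq v$, then $h_v(S)\geq w(S)/2$. If $a_S=v$, then $w(S)$ is an integer and $h_v(S)=(w(S)-1)/2$. Also $\delta_v=2h_v$.

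If $n=2$, Lemma~\ref{small} applies with $c=\sigma$ when $a_1=v$, and with $c=v$ otherwise. If $n=4$ it applies with $c=v$; a singleton of width at least $2$ is given by any index of spin class, or by any index if there is none. If $n=3$ and $m$ is odd, the classes are $v,\sigma,\sigma$ up to symmetry, and all widths $\delta_\sigma(S)$ equal $1$, so the lemma applies again.

If $n=3$ and $m$ is even, the classes are $v,\sigma,\sigma'$. Two nonzero dominant weights with product $1/2$ are minuscule, so we are in type (c). We find
$$
\delta_{a_i}(\{j\})=2q(a_j)+2q(a_i+a_j)-2q(a_i),
$$
which is zero for $j=i$ and positive otherwise. So the polytope of the class $a_i$ is a lattice segment on which $z_i$ is constant, and $\U_{a_i}=\{z\in\HH:z_i\in\Z\}$, as claimed.

If $n\geq6$, (\ref{vor}) applies with $c=v$. Indeed $s(n-s)/4-1/2\geq s(n-s)/n$ except when $n=6$ and $s=1,5$, and then $a_S=v$ forces $w(S)\geq3$.

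Finally let $n=5$, and let $L$ be the set of indices of class $v$; it has one or three elements. We always have $h_v(S)\geq1/2$. To get (\ref{five}) we show that $h_v(S)\geq s(5-s)/4$ for $S\neq L,L'$. We may assume $a_S=a_{S^c}=v$. If some class occurs both in $S$ and in $S^c$, then $w(S)>s(5-s)/2$. Both numbers are integers, so we are done. Otherwise we may assume $L\subsetneq S$. Then $S\smallsetminus L$ and $S^c$ each consist of an even number of indices of one spin class. So each has two elements, $\#L=1$, and $a_S-a_{S^c}=v$. This is a contradiction, and the proof is complete. \hfill$\square$
\end{nota}

\begin{nota}{\it The main result.}
The hypotheses of the following theorem hold for every $f$ and every $\psi$ if $X$ has locally complete intersection singularities, or if $X$ is irreducible.

\begin{thm}\label{main}
Let $X$ be a connected reduced curve which is Gorenstein at its cut points. Let $\psi$ be a polarization and $f:\X\to B$ a smoothing, and assume {\rm(H)}. Then $\pfb$ is of N\'eron type if and only if the following conditions hold.
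\begin{enumerate}
\item $\psi$ is weakly general.
\item Every singular point of $\X$ is a Du Val point of type $E_8$, or is exceptional.
\item At every exceptional point of type {\rm(b)}, with blocks $X_1,\dots,X_4$, we have $\sum_{i}\{\psi_{X_i}\}\neq2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{necessary}, in both directions we may assume that $\X$ has rational singularities. We make two observations.

First, let $\bigoplus I_i$ be admissible, and let $x$ lie on two of the supports. Then $x$ is a cut point, so $O=\O_{X,x}$ is Gorenstein. It follows that $x$ is a node (compare \cite[Prop.~1.10]{cat}). Indeed, write $O=O'\times_kO''$. The canonical module $\Hom_O(O',O)$ of $O'$ is its maximal ideal $\m'$. So $\m':\m'=O'$, and $O'$ is regular. The same holds for $O''$.

Second, let $x$ be a singular point of $\X$, with blocks $X_1,\dots,X_n$. Say that $c\in\Cl_x$ {\it occurs} if it is the class of a semistable divisorial sheaf. If $x$ is not a cut point every class occurs, by Lemmas~\ref{RR} and \ref{twist} with $\Sigma=\{x\}$. If $x$ is a Du Val point not of type $E_8$, consider the configuration
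$$
\lambda_i=\lambda_x(X_i),\qquad w_{ij}=(X_i\cdot X_j)_x .
$$
It is exceptional if and only if $x$ is. By Lemma~\ref{RR}, the functions $S\mapsto\chi_M(X_S)$, for $M$ of class $c$ at $x$, are exactly the integer valued functions of the form $e+h_c$. So Lemma~\ref{twist} gives
\begin{equation}\label{occurs}
c\text{ occurs}\iff\psi(x):=(\psi_{X_1},\dots,\psi_{X_n})\in\U_c .
\end{equation}

Now suppose that $\pfb$ is of N\'eron type, so that condition (3) of Theorem~\ref{count} holds. Let $x$ be a singular point of $\X$. If it is a separating node it is of type (a). If not, by the first observation it lies on only one of the supports of an admissible sheaf. Hence every semistable $M|_X$ is free or canonical at $x$, and so is $M$. Thus only the classes $0$ and $[\kappa_x]$ can occur.

If $x$ is not a cut point, we get $Q_x^*=Q_x+\Z\kappa_x$ and $2\kappa_x\in Q_x$. Then $\pair{\kappa_x}{\kappa_x}=\theta_x(2\kappa_x)$ is an integer. So $\kappa_x$ pairs integrally with $Q_x^*$, that is, $\kappa_x\in Q_x$. Therefore $x$ is a Gorenstein rational singularity with $\Cl_x=0$, which is an $E_8$ point.

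If $x$ is a cut point, it is Gorenstein and hence Du Val. If it is neither a node of $X$ nor an $E_8$ point, (\ref{occurs}) gives $\psi(x)\notin\U$. Proposition~\ref{cover} now yields conditions (2) and (3). It also shows that at such a point $\psi_{X_S}\notin\Z$ for every nonempty proper $S$. In type (b) this holds because the fractional parts of $\psi(x)$, or those of $-\psi(x)$, are positive with sum $1$.

To prove (1), let $Y$ be biconnected with $\psi_Y\in\Z$. Suppose that $Y\cap Y^c$ contains an exceptional point $x$. Each block has only one branch at $x$, so the connectedness of $Y$ and $Y^c$ makes $Y$ a union of blocks. Then $Y\cap Y^c=\{x\}$, and $x$ is a node by the previous paragraph. Suppose instead that $\Cl_x=0$ for all $x\in Y\cap Y^c$. Take a line bundle $M$ on $\X$ with $\chi_M(Y)=\psi_Y$ and $\chi_M(X)=\psi_X$; then $\chi_M(Y^c)\geq\psi_{Y^c}$. Lemma~\ref{twist}, applied to $Y$, $Y^c$ and $\Sigma=\emptyset$, gives a semistable $M'$ with $\chi_{M'}(Y)=\psi_Y$. So $Y$ is a union of supports of summands of the admissible sheaf $\gr(M'|_X)$. By the first observation $Y\cap Y^c$ consists of separating nodes, and there is only one since $Y$ is biconnected.

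Conversely, assume (1), (2) and (3), and let $M$ be a semistable divisorial sheaf. Let $x$ be an exceptional point which is not a node. Its blocks are biconnected, so no $\psi_{X_i}$ is an integer. By Proposition~\ref{cover} we have $\psi(x)\notin\U$, and by (\ref{occurs}) $M$ is free at $x$. Hence $M$ is locally free away from the separating nodes.

Let $Y$ be a subcurve with $\chi_M(Y)=\psi_Y$. The same equality holds for each connected component $Y'$ of $Y$. Each connected component $Z$ of $(Y')^c$ is biconnected. The kernel of $M|_X\to(M|_X)_{Y'}$ is a direct sum of subsheaves $F_Z$ supported on these $Z$. Semistability gives $\chi(F_Z)\leq\psi_Z$, and the sums of the two sides are equal. So each $\psi_Z$ is an integer. By (1), $Y\cap Y^c$ consists of separating nodes.

Applying this to a Jordan--H\"older filtration, we see that the supports of the summands $I_i$ of $\gr(M|_X)$ meet only at separating nodes. Each $I_i$ is indecomposable, so it is also free at the separating nodes of its support, and it is a line bundle there. Thus $\gr(M|_X)$ is admissible, and we conclude by Theorem~\ref{count}.
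\end{proof}

\begin{cor}
Let $X$ be nodal. Then $\pfb$ is of N\'eron type if and only if $\psi$ is weakly general and $\X$ is regular at every nonseparating node.
\end{cor}

For stable curves, regular smoothings and canonical polarizations this is the situation of \cite[Thm.~2.9]{cap}. In particular a stable curve is weakly $d$-general exactly when its canonical polarization of degree $d$ is weakly general.

The next special case shows that, in the absence of cut points, the factoriality hypothesis of \cite{kass} is necessary.

\begin{cor}
Let $X$ be a reduced curve without cut points, and assume {\rm(H)}. Then $\pfb$ is of N\'eron type if and only if $\psi$ is general and every singular point of $\X$ is of type $E_8$. In particular, for any smoothing of any integral curve, $\pfb$ is of N\'eron type if and only if $\X$ has at worst $E_8$ singularities.
\end{cor}
\end{nota}

\begin{nota}{\it Examples.}
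Every row of the table in Definition~\ref{exc} occurs. To see this, take a projective curve whose only singular point is the one obtained by setting $t=0$ in the given equation, with its branches on distinct components. The local smoothing extends to a global one.

\begin{example}
Contract the multiple components in a Kodaira fiber of type $\mathrm I^*_{m-2}$, $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$. The result is a smoothing of a reduced curve of genus one. Its singular point is of type (b), (c), (d) or $E_8$, respectively. In the first case $X$ has four components, and the polarizations
$$
(\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad(\tfrac25,\tfrac25,\tfrac25,\tfrac45)
$$
are both general. The first gives a compactified Jacobian of N\'eron type and the second does not. So two fine compactified Jacobians of the same family can behave differently, which by \cite{kass} never happens when $\X$ is regular.
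\end{example}

\begin{example}
Non-Gorenstein cut points give cases outside the table. Let $X$ consist of $n\geq3$ smooth curves meeting at one point like the coordinate axes of $\mathbb A^n$, and let $f$ be any smoothing. Then $G_f$ is an abelian scheme, so $\#\Phi_f=1$, and $\X$ has rational singularities by Fact~\ref{ray}. Let $\psi=(\psi_1,\dots,\psi_n)$ be general, so that admissible sheaves are stable. If a line bundle has Euler characteristic $\chi_i$ on the $i$-th component, it is stable if and only if the numbers $\psi_i-\chi_i+1$ are positive with sum $1$. So one exists if and only if $\sum\{\psi_i\}=1$. By duality, a stable sheaf locally isomorphic to $\omega_X$ exists if and only if $\sum\{-\psi_i\}=1$. By Theorem~\ref{count}, $\pfb$ is of N\'eron type if and only if $\sum\{\psi_i\}$ equals $1$ or $n-1$. In the second case the N\'eron model is the smooth locus of a moduli space whose special fiber contains no line bundle.
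\end{example}
\end{nota}

\end{document}
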